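\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\lm}{\lambda_{max}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}

\title{A short proof of the tail asymptotics for the largest real eigenvalue of the real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $N\times N$ matrix of independent standard real Gaussians, and write its largest real eigenvalue as $\sqrt N+\lm$. Poplavskyi, Tribe and Zaboronski showed that the $N\to\infty$ law of $\lm$ satisfies
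\[
\pr(\lm<t)=1-\tfrac14\erfc(t)+O(e^{-2t^2})\quad (t>0),
\qquad
\pr(\lm<t)=e^{\frac{\zeta(3/2)}{2\sqrt{2\pi}}t+O(1)}\quad (t<0).
\]
We give a short proof of both statements. The earlier proofs of the second one analyse two factors separately and find that their logarithmic corrections cancel. We expand a single Hankel determinant in traces. The constant term of the $n$-th trace is close to $-\frac12$ for even $n$ and to $+\frac12$ for odd $n$, so the cancellation reduces to the convergence of the alternating harmonic series. The probabilistic input is Brownian scaling and the reflection principle.
\end{abstract}

\section{Introduction and the main result}\label{sec1}

The real Ginibre ensemble consists of $N\times N$ matrices with independent $N(0,1)$ entries. Its real eigenvalues form a Pfaffian point process \cite{BS,FN}. Near the spectral edge $\sqrt N$ this process has a limit, whose rightmost point $\lm$ plays the part that the Tracy--Widom variable \cite{TW} plays for symmetric matrices. Up to scaling, the same limit describes annihilating Brownian motions started from a half-line \cite{GPTZ}. Throughout the paper, $\pr(\lm<t)$ denotes the limit as $N\to\infty$ of the probability that no real eigenvalue exceeds $\sqrt N+t$.

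The Gaussian right tail of $\lm$ was found by Forrester and Nagao \cite{FN}. The left tail is harder. Its exponential rate was suggested by Forrester's work on gaps in the bulk \cite{F}, which builds on that of Derrida and Zeitak \cite{DZ}. Poplavskyi, Tribe and Zaboronski \cite{PTZ} proved the left tail asymptotics, with an $O(1)$ error in the exponent. Their proof rests on exit times of a Gaussian random walk and uses a cyclic lemma, Spitzer's formula, bounds on overshoots and a Wiener--Hopf theorem of Lotov \cite{L}. FitzGerald, Tribe and Zaboronski \cite{FTZ1} replaced Lotov's theorem by Kac's identity \cite{K} and a Brownian approximation, and also evaluated the constant term. They kept the exit time representation, the exit probability estimate and cyclic symmetry, and later extended the method to a class of Fredholm Pfaffians \cite{FTZ2}. The Riemann--Hilbert analysis of the left tail in \cite{BB1,BB2} applies to deformations of the law with a parameter $\gamma<1$, whereas our case is $\gamma=1$.

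In \cite{PTZ,FTZ1,FTZ2} the distribution function is a product of two factors. Each factor needs its own argument, and each contributes a multiple of $\log|t|$ to the exponent. These terms cancel at the end. The introduction of \cite{FTZ2} suggests that there should be a proof in which they never arise. We give such a proof for the real Ginibre edge. It uses no exit times and no fluctuation theory of random walks.

We start from the same exact formula as \cite{PTZ}. It is the only result about random matrices that we assume. Let
\[
g(x)=\frac{e^{-x^2}}{\sqrt\pi},\qquad G(x)=\int_{-\infty}^x g(y)\,dy,\qquad T(x,y)=\int_0^\infty g(x+u)g(y+u)\,du .
\]

\begin{thm}[Rider and Sinclair {\cite[Theorem 1.3]{RS}}, with $\Gamma_t$ as corrected in \cite{PTZ}]\label{thm:rs}
Write $\chi_t$ for multiplication by the indicator of $(t,\infty)$, and $R$ for the kernel of $(I-T\chi_t)^{-1}-I$. For every $t\in\R$,
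\begin{equation}\label{eq:rs}
\pr(\lm<t)^2=\det(I-T\chi_t)\,\Gamma_t,\qquad
\Gamma_t=\Big(1-\frac{a_t}2\Big)\Big(1-\frac{c_t}2\Big)+\frac{(1-b_t)(d_t-1)}4 .
\end{equation}
Here the determinant is taken on $L^2(t,\infty)$, and
\begin{align*}
a_t&=\int_t^\infty G(x)\,(I-T\chi_t)^{-1}g(x)\,dx, & b_t&=(I-T\chi_t)^{-1}G(t),\\
c_t&=\int_{-\infty}^t R(x,t+)\,dx, & d_t&=\int_{-\infty}^t (I-T\chi_t)^{-1}g(x)\,dx .
\end{align*}
\end{thm}

The two factors in (\ref{eq:rs}) combine into one determinant. Let $H$ be the Hankel operator on $L^2(t,\infty)$ with kernel
\[
H(x,y)=g(x+y-t).
\]

\begin{lemma}\label{lem:hankel}
For every $t\in\R$,
\begin{equation}\label{eq:hankel}
\pr(\lm<t)=\det(I-H)=\exp\Big(-\sum_{n=1}^\infty\frac{\tr H^n}{n}\Big).
\end{equation}
\end{lemma}

After a linear change of variable, this is a formula of Baik and Bothner \cite{BB1}, modelled on the Ferrari--Spohn formula \cite{FS} for the Gaussian orthogonal ensemble. A derivation from finite $N$, covering both parities of $N$, is in \cite{BB2}. We include a short algebraic proof, so that nothing beyond Theorem \ref{thm:rs} has to be quoted.

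The heart of the paper is the following estimate of the terms in (\ref{eq:hankel}). All implied constants below are absolute.

\begin{thm}\label{thm:trace}
Let $t=-L$ with $L\ge1$. For all $n\ge 1$,
\begin{gather}
\tr H^n=\frac{L}{\sqrt{\pi n}}\,\ind(n\text{ even})-\frac{(-1)^n}{2}+O\Big(\frac1{n^{1/4}}+\frac{\sqrt n}{L}\Big),\label{eq:short}\\
0\le \tr H^n\le \frac{2L}{\sqrt n}.\label{eq:long}
\end{gather}
\end{thm}

Using (\ref{eq:short}) for $n\le L^2$ and (\ref{eq:long}) for $n>L^2$, we obtain the left tail in the main theorem of \cite{PTZ}. The right tail needs only the first two traces.

\begin{thm}\label{thm:main}
For $t>0$,
\begin{equation}\label{eq:tpos}
\pr(\lm<t)=1-\frac14\erfc(t)+O(e^{-2t^2}).
\end{equation}
For $t<0$,
\begin{equation}\label{eq:tneg}
\pr(\lm<t)=\exp\Big(-\frac{\zeta(3/2)}{2\sqrt{2\pi}}\,|t|+O(1)\Big).
\end{equation}
\end{thm}

As in \cite{PTZ}, the result transfers to annihilating Brownian motions started from every point of the negative half-line. By \cite{GPTZ}, the position $X_s^{(max)}$ of the rightmost particle at time $s$ has the law of $\sqrt{4s}\,\lm$. Hence (\ref{eq:tpos}) and (\ref{eq:tneg}) hold for $\pr(X_s^{(max)}<x)$ with $t=x/\sqrt{4s}$.

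Several ingredients of the proof are borrowed. Reading traces as integrals over random walk paths is Kac's method \cite{K}. The closest earlier argument is that of \cite{FTZ1}. It contains the bridge functional in our formula for the even traces, the comparison of this functional with the range of a Brownian bridge, and a splitting of the series near $n=L^2$. Trace expansions for the identity minus a Hankel matrix are used in related problems in \cite{FG,GP}. What we add is the treatment of the odd traces and their pairing with the even ones. An odd trace is exactly one half of a probability for a free random walk, and a one-line bound on this probability replaces the analysis of the exit problem. We do not rederive the constant term found in \cite{FTZ1}.

Section \ref{sec2} contains the proofs of Lemma \ref{lem:hankel} and Theorem \ref{thm:trace}. Theorem \ref{thm:main} is deduced from them in Section \ref{sec3}. Two routine lemmas are checked in Appendix \ref{app}.

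\section{The proof of Lemma \ref{lem:hankel} and Theorem \ref{thm:trace}}\label{sec2}

\subsection{Reduction to one determinant: the proof of (\ref{eq:hankel})}

Write $\langle f,h\rangle=\int_t^\infty f(x)h(x)\,dx$, and let $f\otimes 1$ be the operator $h\mapsto \langle 1,h\rangle f$. Let $J$ and $K$ be the operators on $(t,\infty)$ with kernels
\[
J(x,y)=\ind(y>x),\qquad K(x,y)=-g'(x+y-t).
\]
Since the constant function $1$ is not square integrable, we also use the weighted space $\X=L^2((t,\infty),e^{2x}dx)$. By Cauchy--Schwarz, it embeds continuously in $L^1(t,\infty)\cap L^2(t,\infty)$.

\begin{lemma}\label{lem:op}
On $L^2(t,\infty)$ the operator $H$ is self-adjoint and trace class, and $\|H\|<1$. On $\X$ the operators $H$ and $K$ are trace class, $J$ is bounded, and $I\pm H$ are invertible. The determinants $\det(I\pm H)$ are the same on the two spaces.
\end{lemma}

We first simplify $\Gamma_t$. Directly from the definitions, on $(t,\infty)$,
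\[
T=H^2,\qquad T(\cdot,t)=Hg,\qquad G=(I-H)1 .
\]
Let $f$ be either $g$ or $T(\cdot,t)$, and put $v=(I-T\chi_t)^{-1}f$. Integrate the equation $v=f+T\chi_tv$ over $\R$, using $\int_\R T(x,y)\,dx=1-G(y)$. This gives the first of the identities
\begin{equation}\label{eq:v}
\int_{-\infty}^t v=\int_\R f-\langle G,v\rangle,
\qquad
\langle G,v\rangle=\langle 1,(I-H)v\rangle=\langle 1,(I+H)^{-1}f\rangle .
\end{equation}
The second holds because $v=(I-H^2)^{-1}f$ on $(t,\infty)$.

For $f=g$, (\ref{eq:v}) says that
\[
a_t=\langle1,(I+H)^{-1}g\rangle,\qquad d_t=1-a_t .
\]
For $f=T(\cdot,t)$ we have $v=R(\cdot,t+)$ and $\int_\R f=1-G(t)=\langle 1,g\rangle$. Moreover,
\[
\langle G,v\rangle=\langle 1,(I+H)^{-1}Hg\rangle=\langle 1,g\rangle-a_t,
\]
so $c_t=a_t$. Since $R$ is symmetric on $(t,\infty)^2$, we also get $b_t=G(t)+\langle G,v\rangle=1-a_t$. Therefore $\Gamma_t=(1-a_t/2)^2-a_t^2/4=1-a_t$, as was found by another method in \cite{PTZ}.

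Next, integrating $g'$ gives
\[
JK=H,\qquad KJ=g\otimes1-H .
\]
We commute the two factors inside the determinant on $\X$, a device familiar from \cite{TW}, and apply the formula for a rank one perturbation:
\[
\det(I-H)=\det(I-KJ)=\det(I+H-g\otimes 1)=\det(I+H)\,(1-a_t).
\]
Thus (\ref{eq:rs}) becomes
\[
\pr(\lm<t)^2=\det(I-H)\det(I+H)\,(1-a_t)=\det(I-H)^2 .
\]
The eigenvalues of $H$ are summable and lie in $(-1,1)$. Hence $\det(I-H)$ is positive and its logarithm is given by the series in (\ref{eq:hankel}). Lemma \ref{lem:hankel} is proved.

\subsection{The traces: the proof of (\ref{eq:short}) and (\ref{eq:long})}

Let $t=-L\le-1$. Let $W$ be a Brownian motion with $W_s\sim N(0,s/2)$, so that its increments over unit time have density $g$. With the convention $x_n=x_0$,
\[
\tr H^n=\int_{(-L,\infty)^n}\prod_{k=1}^n g(x_{k-1}+x_k+L)\,dx_0\cdots dx_{n-1}.
\]
The substitution $y_k=(-1)^k(x_k+L/2)$ turns the sums into differences:
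\begin{equation}\label{eq:path}
\tr H^n=\int_{\R^n}\prod_{k=1}^n g(y_k-y_{k-1})\;\ind\Big((-1)^ky_k>-\frac L2,\ 0\le k\le n\Big)\,dy_0\cdots dy_{n-1},
\end{equation}
where now $y_n=(-1)^ny_0$. In both cases below we set $w_k=y_k-y_0$.

\medskip\noindent\textbf{Odd $n$.}
Here $w_n=-2y_0$. The map $(y_0,\dots,y_{n-1})\mapsto(w_1,\dots,w_n)$ is a linear bijection with determinant $\pm2$, and $y_k=w_k-w_n/2$. In the new variables the product in (\ref{eq:path}) is the density of $(W_1,\dots,W_n)$. Therefore
\begin{equation}\label{eq:odd}
\tr H^n=\frac12\,\pr\Big((-1)^k\big(W_k-\tfrac12W_n\big)>-\frac L2,\ 0\le k\le n\Big).
\end{equation}
The event in (\ref{eq:odd}) occurs whenever $\max_{s\le n}|W_s|<L/3$. By Markov's inequality and Brownian scaling, its probability is $1-O(\sqrt n/L)$. This is (\ref{eq:short}) for odd $n$.

\medskip\noindent\textbf{Even $n$.}
Here $w_n=0$. Let $\beta_s=W_s-\frac snW_n$, $0\le s\le n$, be the Brownian bridge. The product in (\ref{eq:path}) is $(\pi n)^{-1/2}$ times the density of $(\beta_1,\dots,\beta_{n-1})$ at $(w_1,\dots,w_{n-1})$. The indicator restricts the remaining variable $y_0$ to the interval
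\[
-\frac L2-\min_{k\text{ even}}w_k<y_0<\frac L2-\max_{k\text{ odd}}w_k .
\]
Integrating over $y_0$, we find that
\begin{equation}\label{eq:even}
\tr H^n=\frac{\E(L-D_n)_+}{\sqrt{\pi n}},\qquad
D_n=\max_{k\text{ odd}}\beta_k-\min_{k\text{ even}}\beta_k ,
\end{equation}
where $0\le k\le n$ and $x_+=\max(x,0)$. We compare $D_n$ with the full range of the bridge,
\[
\rho_n=\max_{0\le s\le n}\beta_s-\min_{0\le s\le n}\beta_s\ \ge D_n .
\]

\begin{lemma}\label{lem:bridge}
For even $n$ we have $\E\rho_n=\frac12\sqrt{\pi n}$, $\ \E\rho_n^2\le n$ and $\E(\rho_n-D_n)=O(n^{1/4})$.
\end{lemma}

Since $(L-\rho_n)_+=L-\rho_n+(\rho_n-L)_+$ and $(\rho_n-L)_+\le\rho_n^2/L$,
\[
0\le (L-D_n)_+-(L-\rho_n)\le(\rho_n-D_n)+\frac{\rho_n^2}{L}.
\]
Taking expectations and dividing by $\sqrt{\pi n}$ gives (\ref{eq:short}) for even $n$.

\medskip
It remains to check (\ref{eq:long}). The traces are non-negative by (\ref{eq:path}). For even $n$ we have $D_n\ge\beta_1-\beta_0=\beta_1$ and $\E|\beta_1|\le1\le L$. So (\ref{eq:even}) gives $\tr H^n\le 2L/\sqrt{\pi n}$. For odd $n\ge3$, the eigenvalues of $H$ lie in $(-1,1)$, so
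\[
\tr H^n\le\tr H^{n-1}\le \frac{2L}{\sqrt{\pi(n-1)}}\le\frac{2L}{\sqrt n}.
\]
Finally, $\tr H\le\frac12$ by (\ref{eq:odd}). Theorem \ref{thm:trace} is proved.

\section{The proof of Theorem \ref{thm:main}}\label{sec3}

\subsection{The left tail: the proof of (\ref{eq:tneg})}

For $-1<t<0$ the claim holds because $0<\pr(\lm<-1)\le\pr(\lm<t)\le1$. So let $t=-L\le-1$. By (\ref{eq:long}), the terms of the series in (\ref{eq:hankel}) with $n>L^2$ add up to at most
\[
2L\sum_{n>L^2}n^{-3/2}=O(1).
\]
Applying (\ref{eq:short}) to the other terms, we obtain
\[
-\log\pr(\lm<-L)=L\sum_{\substack{n\le L^2\\ n\text{ even}}}\frac1{\sqrt{\pi n^3}}
-\frac12\sum_{n\le L^2}\frac{(-1)^n}{n}
+O\Big(1+\sum_{n\le L^2}\frac1{n^{5/4}}+\frac1L\sum_{n\le L^2}\frac1{\sqrt n}\Big).
\]
The alternating sum and the error term are both bounded. Extending the first sum to all even $n$ changes the right hand side by $O(1)$, and
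\[
\sum_{m=1}^\infty\frac1{\sqrt{\pi(2m)^3}}=\frac{\zeta(3/2)}{2\sqrt{2\pi}} .
\]
This proves (\ref{eq:tneg}).

\medskip\noindent\textbf{Remark.}
The even terms of the series in (\ref{eq:hankel}) make up the factor $\det(I-T\chi_t)^{1/2}$, and the odd terms make up $\Gamma_t^{1/2}$. Summing the two parities separately splits the alternating sum into two logarithmically divergent halves. These are the logarithms that cancel in \cite{PTZ,FTZ1}.

\subsection{The right tail: the proof of (\ref{eq:tpos})}

For $t>0$,
\[
\tr H=\int_t^\infty g(2x-t)\,dx=\frac14\erfc(t),\qquad
\tr H^2=\int_0^\infty s\,g(t+s)^2\,ds\le\frac{e^{-2t^2}}{4\pi}.
\]
In particular, every eigenvalue $\mu$ of $H$ has $|\mu|\le\frac12$, and so $|\log(1-\mu)+\mu|\le\mu^2$. Summing over the eigenvalues gives
\[
\log\pr(\lm<t)=-\frac14\erfc(t)+O(e^{-2t^2}).
\]
Since $\erfc(t)\le e^{-t^2}$, exponentiating yields (\ref{eq:tpos}). Theorem \ref{thm:main} is proved.

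\appendix
\section{The proof of technical lemmas}\label{app}

\subsection{Lemma \ref{lem:op}}

We use standard facts about trace class operators and Fredholm determinants, for which see \cite{S}. Multiplication by $e^x$ maps $\X$ unitarily onto $L^2(t,\infty)$, and it multiplies kernels by $e^{x-y}$. On $[t,\infty)^2$ the kernels $H(x,y)$, $e^{x-y}H(x,y)$ and $e^{x-y}K(x,y)$ are restrictions of Schwartz functions, so they define trace class operators. The factor $e^{x-y}$ cancels in every term of the Fredholm series, so $\det(I\pm H)$ is the same on both spaces. The kernel $e^{x-y}J(x,y)$ is a convolution kernel given by an integrable function, so $J$ is bounded on $\X$.

The kernel of $H$ is real and symmetric. Extend $f\in L^2(t,\infty)$ by zero. Then $Hf$ is the restriction to $(t,\infty)$ of the convolution of $g$ with $f(t-\cdot)$. The Fourier transform of $g$ is $e^{-k^2/4}$, which is less than $1$ for $k\ne0$. Plancherel's theorem therefore gives $\|Hf\|<\|f\|$ for $f\neq0$. A compact operator attains its norm, so $\|H\|<1$.

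Finally, $e^xH(x,y)$ is square integrable on $(t,\infty)^2$, so $H$ maps $L^2(t,\infty)$ boundedly into $\X$. The identity $(I\pm H)^{-1}=I\mp H(I\pm H)^{-1}$ then shows that $(I\pm H)^{-1}$ is bounded on $\X$.

\subsection{Lemma \ref{lem:bridge}}

Let $M=\max_{0\le s\le n}\beta_s$. By the reflection principle, $\pr(M>x)=e^{-4x^2/n}$ for $x\ge0$. Hence $\E M=\frac14\sqrt{\pi n}$ and $\E M^2=n/4$. Since $-\min_s\beta_s$ has the same law as $M$, the first two claims follow.

Let $\omega_k$ be the oscillation (maximum minus minimum) of $\beta$ on $[k-1,k]$. Each such interval has one odd and one even endpoint, so $\rho_n-D_n\le2\max_{k\le n}\omega_k$. Also, $\omega_k$ is at most the oscillation of $W$ on $[k-1,k]$ plus $|W_n|/n$. Thus $\E\omega_k^4$ is bounded uniformly in $k$ and $n$, and
\[
\E\max_{k\le n}\omega_k\le\Big(\sum_{k=1}^n\E\omega_k^4\Big)^{1/4}=O(n^{1/4}).
\]

\end{document}
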